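\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\DG}{\mathcal{D}(G)}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\PAB}{\Pi^A_\al\otimes\Pi^B_\bt}

\begin{document}
\title{A short proof of the tensor product decomposition\\
for the quantum double of a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koornwinder, Bais and Muller decomposed the tensor product of two irreducible
$*$-representations of the quantum double $\DG$ of a compact group $G$ by means
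of an explicit intertwining operator. We give a short proof of their theorem.
Instead of inverting the operator, we show with Tietze's extension theorem that
it has dense range on each single double coset. The four assumptions of the
original proof are not needed for this, so the Clebsch--Gordan series is
obtained for all pairs of irreducible representations. The case $G=SU(2)$ serves
as an illustration.
\end{abstract}

\section{Introduction}\label{s1}

The quantum double of Drinfel'd \cite{Drin} is a basic source of
quasi-triangular Hopf algebras. For a finite group $G$ the irreducible
representations (`irreps') of the double $\DG$ label the sectors of orbifold
models \cite{DPR}, and the decomposition of their tensor products describes how
these sectors fuse. For compact $G$ the irreps were classified by Koornwinder
and Muller \cite{KM}. They occur in Chern--Simons theory with an inhomogeneous
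gauge group \cite{BM}, and in recent work on continuous categorical
symmetries \cite{JT}.

The tensor products were decomposed by Koornwinder, Bais and Muller in section 6
of \cite{KBM}. (We follow the numbering of the arXiv version.) Their main result
consists of Theorem 6.10, which gives an explicit intertwining operator $\rho$,
together with the fact that $\rho$ is an isometry onto a direct integral of
irreps over a space of double cosets. Their proof factors $\rho$ through an
intermediate Hilbert space and inverts both factors. The first inversion rests
on a Borel factorisation of group elements along the double cosets, and on
cocycle identities for that factorisation. Four assumptions are made on the way.
Representatives of conjugacy classes, and of double cosets, have to be
continuous (Assumptions 6.1 and 6.2). Almost all stabilisers have to be central
(6.7), and only finitely many centralisers may occur (6.9).

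The other known approach is Mackey theory. For finite $G$ it is carried out by
Li \cite{Li}, who recovers a special case of the fusion rules of
Goff \cite{Goff}. For compact $G$ one would start from Mackey's tensor product
theorem \cite{Mac}, whose proof disintegrates a measure over the double cosets.
One would then keep track of the action of the functions on $G$, and apply
induction in stages and Frobenius reciprocity.

Here we use neither an inverse of $\rho$ nor Mackey's theorem. We apply $\rho$
to \emph{continuous} states only. These can be restricted to a single double
coset, and prescribed freely there, so that the whole representation theory
takes place at one fixed double coset, where no question of measurability
arises. The tools are the Peter--Weyl theorem, Tietze's extension theorem and
the definition of a direct integral.

The formula for $\rho$, and the use of the Peter--Weyl theorem on the
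centraliser, are taken from \cite{KBM}. Our general multiplicities are the
expected analogue of those in \cite{Goff,Li}. Extending a covariant function
and then averaging it is a device of Gleason \cite{Gle}. Generating a direct
integral by continuous fields goes back to Godement \cite{God}, and the
totality argument which ends our proof is standard in that theory, see
\cite{Dix}. Our contribution is the observation that these devices can replace
the rest of the original proof, and its assumptions as well.

\medskip
Section \ref{s2} fixes the notation. Section \ref{s3} contains the proof of the
decomposition (two lemmas and Theorem \ref{thm:main}). In section \ref{s4} we
specialise to the setting of \cite{KBM} and read off the formulas stated there.
Section \ref{s5} is devoted to $G=SU(2)$. The standard facts from measure theory
to which we refer are stated in the appendix.

\section{Irreducible representations and tensor products}\label{s2}

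Compact groups are assumed to be second countable (`separable' in \cite{KBM}),
and Haar measures have total mass one. As a linear space $\DG=C(G\times G)$.
Its Hopf $*$-algebra structure will enter only through Eqs.(\ref{eq:irrep}) and
(\ref{eq:tensor}) below.

For each conjugacy class $C\in\Conj(G)$ pick $g_C\in C$, and write $N_C$ for the
centraliser of $g_C$. Let $\gm\in\hat N_C$ be an irreducible unitary
representation on a space $V_\gm$ of dimension $d_\gm$. The space
$L^2_\gm(G,V_\gm)$ consists of the $\psi\in L^2(G,V_\gm)$ with
$\psi(xn)=\gm(n)^{-1}\psi(x)$ for $n\in N_C$. It carries the irrep
$\Pi^C_\gm$ of \cite{KM}, defined by
\begin{equation}\label{eq:irrep}
\bigl(\Pi^C_\gm(F)\psi\bigr)(x)=\int_G F(xg_Cx^{-1},z)\,\psi(z^{-1}x)\,dz,
\qquad F\in\DG .
\end{equation}

Now fix two irreps $\Pi^A_\al$ and $\Pi^B_\bt$, and put
\[
X:=G\times G,\qquad K:=N_A\times N_B,\qquad V:=V_\al\otimes V_\bt .
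\]
Let $\tau$ be the representation $(n_1,n_2)\mapsto\al(n_1)\otimes\bt(n_2)$ of
$K$ on $V$. We identify $G$ with the diagonal subgroup of $X$, so that
$x(u,v)=(xu,xv)$. The map $c(u,v):=ug_Au^{-1}\,vg_Bv^{-1}$ from $X$ to $G$
satisfies
\begin{equation}\label{eq:c}
c(xth)=x\,c(t)\,x^{-1},\qquad x\in G,\ t\in X,\ h\in K.
\end{equation}
By definition \cite[section 4]{KBM}, the tensor product $\Pi:=\PAB$ acts on the
Hilbert space $\HH$ of all $\Phi\in L^2(X,V)$ with the covariance property
\begin{equation}\label{eq:cov}
\Phi(th)=\tau(h)^{-1}\Phi(t),\qquad h\in K,
\end{equation}
and the action is
\begin{equation}\label{eq:tensor}
\bigl(\Pi(F)\Phi\bigr)(t)=\int_G F(c(t),z)\,\Phi(z^{-1}t)\,dz .
\end{equation}
The operators (\ref{eq:irrep}) and (\ref{eq:tensor}) have norm at most
$\sup|F|$.

Let $\EE$ be the space of continuous functions in $\HH$. It is invariant under
all $\Pi(F)$. The average
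\begin{equation}\label{eq:P}
(P\Phi)(t):=\int_K\tau(h)\,\Phi(th)\,dh
\end{equation}
is the orthogonal projection of $L^2(X,V)$ onto $\HH$, and it preserves
continuity. Hence $\EE$ is dense in $\HH$. For the same reason the continuous
functions are dense in $L^2_\gm(G,V_\gm)$.

\section{Tensor product decomposition}\label{s3}

In Eq.(\ref{eq:tensor}) the argument of $\Phi$ never leaves the `orbit' $GtK$.
We therefore look at one orbit at a time. Lemma \ref{lem:norm} expands the
restriction of a continuous state to an orbit into irreducible components.
Lemma \ref{lem:dense} shows that all these components really occur.
Theorem \ref{thm:main} then follows by integrating over the orbits.

The orbits are the fibres of the continuous surjection
\[
q\colon X\to G_{AB}:=N_A\backslash G/N_B,\qquad q(u,v):=N_A\,u^{-1}v\,N_B ,
\]
onto the compact metrisable space of double cosets. Let $\mu$ be the image under
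$q$ of the Haar measure of $X$. It is also the image of the Haar measure of $G$
under $y\mapsto N_AyN_B$. By Eq.(\ref{eq:c}), $c$ maps the orbit $q^{-1}(\xi)$
onto one conjugacy class $C(\xi)$. For each $\xi\in G_{AB}$ choose
$y(\xi)\in\xi$ and $w(\xi)\in G$ such that
\begin{equation}\label{eq:yw}
g_A\,y(\xi)\,g_B\,y(\xi)^{-1}=w(\xi)\,g_{C(\xi)}\,w(\xi)^{-1}.
\end{equation}
These choices, like that of the $g_C$, are arbitrary: they need not even be
measurable. Their only purpose is to provide a base point
\[
t_\xi:=\bigl(w(\xi)^{-1},\,w(\xi)^{-1}y(\xi)\bigr)\quad\text{with}\quad
q(t_\xi)=\xi,\quad c(t_\xi)=g_{C(\xi)} .
\]

Fix $\xi$, and abbreviate $t=t_\xi$, $C=C(\xi)$ and $N=N_{C}$. Define a closed
subgroup $S=S_\xi$ of $G$, and a unitary representation $\sigma$ of $S$ on $V$,
by
\[
S:=G\cap tKt^{-1},\qquad \sigma(s):=\tau(t^{-1}st).
\]
For $s\in S$ we have $st\in tK$. So Eq.(\ref{eq:c}) gives $S\subset N$, and
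Eq.(\ref{eq:cov}) gives
\begin{equation}\label{eq:Scov}
\Phi(xst)=\sigma(s)^{-1}\Phi(xt),\qquad \Phi\in\EE,\ x\in G,\ s\in S.
\end{equation}
For $\gm\in\hat N$ and any linear map $T\colon V\to V_\gm$ put
\begin{equation}\label{eq:rho}
\bigl(\rho^\xi_{\gm,T}\Phi\bigr)(x):=\int_N\gm(n)\,T\,\Phi(xnt)\,dn,
\qquad\Phi\in\EE .
\end{equation}
Give $\Hom(V,V_\gm)$ the inner product $\tr(T'T^*)$, and choose an orthonormal
basis $\BB_\gm$ of the subspace
\[
\Hom_S(V,V_\gm):=\{T\mid T\sigma(s)=\gm(s)T\ \text{for all }s\in S\}.
\]
Write $m_\gm(\xi)$ for the dimension of this subspace. We collect the maps
(\ref{eq:rho}) into
\[
\rho^\xi\Phi:=\bigl(\sqrt{d_\gm}\,\rho^\xi_{\gm,T}\Phi\bigr)_{\gm\in\hat N,\;
T\in\BB_\gm},\qquad
\HH_\xi:=\bigoplus_{\gm\in\hat N}\ \bigoplus_{T\in\BB_\gm}L^2_\gm(G,V_\gm),
\]
and let $\Pi_\xi:=\bigoplus_\gm m_\gm(\xi)\,\Pi^C_\gm$ act on $\HH_\xi$.

\begin{lem}\label{lem:norm}
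{\rm(a)} Every $\rho^\xi_{\gm,T}$ maps $\EE$ into $L^2_\gm(G,V_\gm)$ and
intertwines $\Pi$ with $\Pi^C_\gm$.\\
{\rm(b)} For $\Phi\in\EE$ we have $\rho^\xi\Phi\in\HH_\xi$, and
\begin{equation}\label{eq:norm}
\|\rho^\xi\Phi\|^2=\int_G\|\Phi(xt_\xi)\|^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
(a) The covariance under $N$ follows from the invariance of $dn$. By
Eq.(\ref{eq:c}) we have $c(xnt)=xg_Cx^{-1}$ for all $n\in N$. Hence
\begin{align*}
\bigl(\rho^\xi_{\gm,T}\Pi(F)\Phi\bigr)(x)
&=\int_G F(xg_Cx^{-1},z)\int_N\gm(n)\,T\,\Phi(z^{-1}xnt)\,dn\,dz\\
&=\bigl(\Pi^C_\gm(F)\,\rho^\xi_{\gm,T}\Phi\bigr)(x).
\end{align*}

(b) By the Peter--Weyl theorem \cite[Ch.~5]{Fol}, every $f\in L^2(N)$ satisfies
$\|f\|^2=\sum_\gm d_\gm\sum_{i,j}|\int_N\gm_{ij}(n)f(n)\,dn|^2$. For the
components of $n\mapsto\Phi(xnt)$ this reads
\begin{equation}\label{eq:PW}
\int_N\|\Phi(xnt)\|^2\,dn
=\sum_{\gm\in\hat N}d_\gm\sum_T\bigl\|(\rho^\xi_{\gm,T}\Phi)(x)\bigr\|^2,
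\end{equation}
where $T$ runs over the matrix units in $\Hom(V,V_\gm)$. The inner sum is the
squared Hilbert--Schmidt norm of the linear map
$T\mapsto(\rho^\xi_{\gm,T}\Phi)(x)$, so any other orthonormal basis will do. We
take one which contains $\BB_\gm$.

Substituting $n\to ns$ in Eq.(\ref{eq:rho}) and using Eq.(\ref{eq:Scov}), we see
that $\rho^\xi_{\gm,T}$ does not change when $T$ is replaced by
$\gm(s)T\sigma(s)^{-1}$. Nor does it change when $T$ is replaced by the average
of these operators over $s\in S$, which is the orthogonal projection of $T$ onto
$\Hom_S(V,V_\gm)$. Thus only the $T\in\BB_\gm$ contribute to Eq.(\ref{eq:PW}).
Integration over $x\in G$ gives Eq.(\ref{eq:norm}).
\end{proof}

\begin{lem}\label{lem:dense}
The subspace $\rho^\xi\EE$ is dense in $\HH_\xi$.
\end{lem}

\begin{proof}
Take $\gm\in\hat N$, $T\in\BB_\gm$ and a continuous
$\psi\in L^2_\gm(G,V_\gm)$. On the compact set $GtK$ put
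\[
\Phi_0(xth):=\tau(h)^{-1}\,T^*\psi(x),\qquad x\in G,\ h\in K.
\]
This is well defined. Indeed, if $xth=x'th'$, then $s:=x^{-1}x'$ lies in $S$ and
$\sigma(s)=\tau(hh'^{-1})$, while
$T^*\psi(xs)=T^*\gm(s)^{-1}\psi(x)=\sigma(s)^{-1}T^*\psi(x)$. It is continuous,
because $G\times K\to GtK$ is a continuous surjection of compact Hausdorff
spaces, hence a quotient map.

Extend $\Phi_0$ to a continuous function $X\to V$ by Tietze's theorem, and put
$\Phi:=P\Phi_0\in\EE$. Eq.(\ref{eq:P}) shows that $\Phi(xt)=T^*\psi(x)$. For
$\gm'\in\hat N$ and $T'\in\BB_{\gm'}$ we therefore get
\[
\bigl(\rho^\xi_{\gm',T'}\Phi\bigr)(x)
=\Bigl(\int_N\gm'(n)\,T'T^*\,\gm(n)^{-1}\,dn\Bigr)\psi(x).
\]
By Schur's lemma the integral is zero for $\gm'\neq\gm$, and it is
$d_\gm^{-1}\tr(T'T^*)\,\id$ for $\gm'=\gm$. So $\rho^\xi\Phi$ has the entry
$\psi/\sqrt{d_\gm}$ at the place $(\gm,T)$, and zeros elsewhere. Such vectors
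span a dense subspace of $\HH_\xi$.
\end{proof}

Now let $\xi$ vary. For $\Phi,\Psi\in\EE$ the function
$t\mapsto\int_G\langle\Phi(xt),\Psi(xt)\rangle\,dx$ is continuous on $X$, it is
constant on each orbit, and its integral over $X$ is $\langle\Phi,\Psi\rangle$.
By Eq.(\ref{eq:norm}) and polarisation, its value on $q^{-1}(\xi)$ is
$\langle\rho^\xi\Phi,\rho^\xi\Psi\rangle$. Hence this inner product is a
continuous function of $\xi$, whatever choices were made, and
\begin{equation}\label{eq:planch}
\int_{G_{AB}}\langle\rho^\xi\Phi,\rho^\xi\Psi\rangle\,d\mu(\xi)
=\langle\Phi,\Psi\rangle .
\end{equation}
Since $X$ is compact and metrisable, $\EE$ contains a uniformly dense sequence
$\Phi_1,\Phi_2,\dots$. Eq.(\ref{eq:norm}) gives
$\|\rho^\xi\Phi\|\le\sup\|\Phi\|$, so by Lemma \ref{lem:dense} the vectors
$\rho^\xi\Phi_a$ are dense in $\HH_\xi$ for every $\xi$. These are precisely the
data which define a direct integral $\int^\oplus\HH_\xi\,d\mu(\xi)$, see the
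appendix. A field $\eta(\xi)\in\HH_\xi$ is measurable when
$\langle\rho^\xi\Phi,\eta(\xi)\rangle$ is a Borel function of $\xi$ for all
$\Phi\in\EE$.

\begin{thm}\label{thm:main}
Let $G$ be a compact group, and let $\Pi^A_\al$ and $\Pi^B_\bt$ be any two
irreps of $\DG$. The map $\Phi\mapsto(\rho^\xi\Phi)_{\xi\in G_{AB}}$ extends from
$\EE$ to a unitary operator $\rho$ from $\HH$ onto
$\int^\oplus\HH_\xi\,d\mu(\xi)$. It establishes the equivalence
\begin{equation}\label{eq:series}
\PAB\;\simeq\;\int^\oplus_{G_{AB}}\ \bigoplus_{\gm\in\hat N_{C(\xi)}}
m_\gm(\xi)\,\Pi^{C(\xi)}_\gm\,d\mu(\xi),
\end{equation}
where $m_\gm(\xi)=\dim\Hom_{S_\xi}(V_\al\otimes V_\bt,V_\gm)$.
\end{thm}

\begin{proof}
By Eq.(\ref{eq:planch}) the map extends to an isometry $\rho$ on $\HH$. The
operators $\Pi_\xi(F)$ have norm at most $\sup|F|$, and by
Lemma \ref{lem:norm}(a) they send $\rho^\xi\Phi$ to $\rho^\xi\Pi(F)\Phi$ for
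$\Phi\in\EE$. So they define an operator on the direct integral, and $\rho$
intertwines $\Pi(F)$ with it.

The range of $\rho$ is closed. Suppose that $\eta$ is orthogonal to it. For
$f\in C(G_{AB})$ the function $(f\circ q)\,\Phi_a$ lies in $\EE$, and $\rho^\xi$
maps it to $f(\xi)\,\rho^\xi\Phi_a$. Hence
\[
\int_{G_{AB}}f(\xi)\,\langle\rho^\xi\Phi_a,\eta(\xi)\rangle\,d\mu(\xi)=0
\qquad\text{for all }f\in C(G_{AB})\text{ and all }a.
\]
It follows that, for $\xi$ outside a single null set, $\eta(\xi)$ is orthogonal
to all $\rho^\xi\Phi_a$. These vectors are dense in $\HH_\xi$, so $\eta=0$.
\end{proof}

\section{Clebsch--Gordan series in the generic case}\label{s4}

We now write out Theorem \ref{thm:main} in the setting of \cite{KBM}. Let $Z$ be
the centre of $G$. By Schur's lemma there is a character $\omega$ of $Z$ with
$\al(z)\otimes\bt(z)=\omega(z)\,\id$. The conditions in force in \cite{KBM}
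include the following.
\begin{itemize}
\item[(A)] $N_A\cap yN_By^{-1}=Z$ for almost all $y\in G$ (Assumption 6.7).
\item[(B)] $\Conj(G)$ is partitioned into finitely many Borel sets $\Conj_p(G)$,
with $N_C=N_p$ for all $C\in\Conj_p(G)$ (Assumption 6.9).
\item[(C)] The representatives $g_C$, $y(\xi)$ and $w(\xi)$ are Borel functions.
\end{itemize}
In (C) the first two functions are even continuous in \cite{KBM}. Once $g_C$ is
Borel, one can always take $y$ and $w$ to be Borel, see the appendix. Put
\[
G_{AB,p}:=\{\xi\mid C(\xi)\in\Conj_p(G)\},\qquad
(\hat N_p)_\omega:=\{\gm\in\hat N_p\mid\gm|_Z=\omega\,\id\}.
\]
The sets $G_{AB,p}$ are Borel, since $\xi\mapsto C(\xi)$ is continuous.

Fix orthonormal bases of $V_\al$, $V_\bt$ and $V_\gm$. Let $T$ be the matrix unit
which sends $v\in V$ to $v_{kl}$ times the $j$-th basis vector of $V_\gm$. Then
Eq.(\ref{eq:rho}) becomes
\begin{equation}\label{eq:KBM}
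\bigl(\rho^\xi_{\gm,k,l,j}\Phi\bigr)_i(x)=\int_{N_{C(\xi)}}\gm_{ij}(n)\,
\Phi_{kl}\bigl(xnw(\xi)^{-1},\,xnw(\xi)^{-1}y(\xi)\bigr)\,dn .
\end{equation}
This is the map of \cite[Theorem 6.10]{KBM}.

\begin{cor}[Koornwinder, Bais and Muller]\label{cor:KBM}
For every $\xi$ the map {\rm(\ref{eq:KBM})} intertwines $\PAB$ on $\EE$ with
$\Pi^{C(\xi)}_\gm$. Under {\rm(A)}, {\rm(B)} and {\rm(C)}, the maps
$\sqrt{d_\gm}\,\rho^\xi_{\gm,k,l,j}$ are the components of a unitary operator
\begin{equation}\label{eq:target}
\rho\colon\HH\to\bigoplus_p\bigoplus_{\gm\in(\hat N_p)_\omega}
L^2\bigl(G_{AB,p},\mu\,;L^2_\gm(G,V_\gm)\bigr)^{d_\al d_\bt d_\gm},
\end{equation}
which is given almost everywhere by Eq.{\rm(\ref{eq:KBM})} for every
$\Phi\in\HH$. It establishes the equivalence
\begin{equation}\label{eq:KBMseries}
\PAB\;\simeq\;\bigoplus_p\bigoplus_{\gm\in(\hat N_p)_\omega}
\int^\oplus_{G_{AB,p}}d_\al d_\bt d_\gm\,\Pi^{C(\xi)}_\gm\,d\mu(\xi).
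\end{equation}
\end{cor}

\begin{proof}
The first statement is Lemma \ref{lem:norm}(a). We have
\[
S_\xi=w(\xi)^{-1}\bigl(N_A\cap y(\xi)N_By(\xi)^{-1}\bigr)w(\xi).
\]
So by (A), after discarding a null set of $\xi$, we have $S_\xi=Z$ and
$\sigma=\omega\,\id$. As $\gm|_Z$ is scalar, $\Hom_Z(V,V_\gm)$ is the whole of
$\Hom(V,V_\gm)$ if $\gm|_Z=\omega\,\id$, and zero otherwise. In the first case
we take the $d_\al d_\bt d_\gm$ matrix units for $\BB_\gm$. By (B) the space
$\HH_\xi$ is then constant on each $G_{AB,p}$. By (C) and Fubini's theorem the
fields $\xi\mapsto\rho^\xi\Phi$, $\Phi\in\EE$, are weakly Borel there. The
direct integral of Theorem \ref{thm:main} is therefore the ordinary $L^2$-space
in Eq.(\ref{eq:target}) (see the appendix), and Eq.(\ref{eq:series}) becomes
Eq.(\ref{eq:KBMseries}).

Finally, represent an arbitrary $\Phi\in\HH$ by a Borel function which satisfies
Eq.(\ref{eq:cov}) everywhere. (Apply Eq.(\ref{eq:P}) to any Borel
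representative, and take the value zero where the integral does not converge
absolutely.) Then $t\mapsto\int_G\|\Phi(xt)\|^2dx$ is constant on orbits, so
$\int\!\!\int\|\Phi(xt_\xi)\|^2\,dx\,d\mu(\xi)=\|\Phi\|^2$. By the
Cauchy--Schwarz inequality, the right hand side of Eq.(\ref{eq:KBM}) thus
defines a bounded operator from $\HH$ to $L^2(G\times G_{AB,p})$. Up to the
factor $\sqrt{d_\gm}$ it agrees with a component of $\rho$ on $\EE$, hence on
all of $\HH$.
\end{proof}

Theorem 6.10 of \cite{KBM} has to be read in one of the two senses of the
corollary: for every $\xi$ on continuous states, or for almost every $\xi$ on
arbitrary states. Indeed, if $\mu(\{\xi\})=0$ then $\rho^\xi$ is unbounded,
since a factor $f\circ q$ with $f(\xi)=1$ can make $\|\Phi\|$ arbitrarily small
without changing $\rho^\xi\Phi$.

To pass from double cosets to conjugacy classes, let $\nu$ be the image of $\mu$
under $\lambda\colon\xi\mapsto C(\xi)$, and let $p^C$ be the conditional
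measures of Eq.(\ref{eq:disint}). The isometry property of
Eq.(\ref{eq:target}) then takes the form
\begin{equation}\label{eq:classes}
\|\Phi\|^2=\sum_p\int_{\Conj_p(G)}\ \sum_{\gm\in(\hat N_p)_\omega}d_\gm
\sum_{k,l,j}\ \int_{G_{AB,p}}\|\rho^\xi_{\gm,k,l,j}\Phi\|^2\,dp^C(\xi)\,d\nu(C).
\end{equation}
(The corresponding formula in the arXiv version of \cite{KBM} has a prefactor
$d_\al d_\bt$. It should be omitted, as the sum over $k$ and $l$ already
accounts for it.) We recover the fusion rules of \cite{KBM}:
\begin{itemize}
\item[(i)] only classes $C\in\lambda(G_{AB})$ occur;
\item[(ii)] only representations $\gm$ with $\gm|_Z=\omega\,\id$ occur;
\item[(iii)] for such $\gm$, almost every double coset $\xi$ contributes
$d_\al d_\bt d_\gm$ copies of $\Pi^{C(\xi)}_\gm$;
\item[(iv)] the contributions of the double cosets over one class $C$ are
combined by the measure $p^C$, which is a point mass if $\lambda$ is injective.
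\end{itemize}

\section{The example $G=SU(2)$}\label{s5}

The conjugacy classes of $SU(2)$ are represented by
$g_r=\mathrm{diag}(e^{ir/2},e^{-ir/2})$ with $0\le r\le2\pi$. For $0<r<2\pi$ the
centraliser is the diagonal subgroup $U(1)$. Its characters
$g_\zeta\mapsto e^{in\zeta}$, $n\in\frac12\mathbb Z$, give the irreps $\Pi^r_n$.

Let $0<r_1,r_2<2\pi$. The double cosets are represented by the real rotation
matrices $a_\theta$ over the angle $\theta/2$, with $0\le\theta\le\pi$, and
$d\mu=\frac12\sin\theta\,d\theta$. The trace of Eq.(\ref{eq:yw}) determines the
class $r_3$ which belongs to $\theta$:
\[
\cos\tfrac{r_3}2=\cos\tfrac{r_1}2\cos\tfrac{r_2}2
-\cos\theta\,\sin\tfrac{r_1}2\sin\tfrac{r_2}2 .
\]
So $\lambda$ is injective, and $\nu$ is equivalent to Lebesgue measure on the
interval $I$ from $|r_1-r_2|$ to $\min(r_1+r_2,\,4\pi-r_1-r_2)$. For
$0<\theta<\pi$ we have $S=\{\pm e\}$. Hence, as found in \cite{KBM},
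\[
\Pi^{r_1}_{n_1}\otimes\Pi^{r_2}_{n_2}\;\simeq
\bigoplus_{n_3\in n_1+n_2+\mathbb Z}\ \int^\oplus_I\Pi^{r_3}_{n_3}\,dr_3 .
\]

Next let $r_1=0$, with the spin $j$ representation of the centraliser $SU(2)$,
and let $0<r<2\pi$. Condition (A) now fails, but Theorem \ref{thm:main} applies
as before. There is one double coset, and with $y=w=e$ we have $S=N=U(1)$. The
representation $\sigma$ is the sum of the characters $n-j,\dots,n+j$, so
\[
\Pi^0_j\otimes\Pi^r_n\;\simeq\;\bigoplus_{m=-j}^{j}\Pi^r_{n+m}.
\]
Such non-generic products for $SU(2)$ are treated in \cite{BM}.

\section{Conclusion}\label{s6}

We have reduced the tensor product decomposition for $\DG$ to two facts about a
single double coset: Parseval's identity on the centraliser, and the possibility
of extending a continuous covariant function from a closed orbit. No Borel
section, inversion formula or disintegration of measures enters the proof of
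Theorem \ref{thm:main}. The assumptions of \cite{KBM} turn out to affect only
the form of the answer. They make the multiplicities equal to
$d_\al d_\bt d_\gm$, and they allow the direct integral to be written as a sum
of ordinary $L^2$-spaces.

\appendix
\section{Facts from measure theory}\label{sA}

Only the first item below is used in section \ref{s3}. The others serve to match
the formulation of \cite{KBM} in section \ref{s4}.

\medskip\noindent
{\bf Direct integrals} (see \cite[section 7.4]{Fol} or \cite[Part II]{Dix}).
Let Hilbert spaces $\HH_\xi$ be given, with a sequence of fields
$e_a(\xi)\in\HH_\xi$ which span a dense subspace for each $\xi$ and have Borel
inner products $\langle e_a(\xi),e_b(\xi)\rangle$. A field $\eta$ is called
measurable if all $\langle e_a(\xi),\eta(\xi)\rangle$ are Borel. The inner
product of two measurable fields is then Borel. The measurable fields with
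$\int\|\eta(\xi)\|^2d\mu(\xi)<\infty$, modulo null fields, form the Hilbert space
$\int^\oplus\HH_\xi\,d\mu(\xi)$. A uniformly bounded field of operators which
maps each $e_a$ to a measurable field defines a bounded operator on this space.

\medskip\noindent
{\bf Constant fields.}
Suppose that $\HH_\xi=\HH_0$ for all $\xi$, and that the $e_a$ are weakly Borel,
i.e.\ have Borel inner products with each fixed vector. Expansion in an
orthonormal basis shows that every weakly Borel field is measurable. In
particular the constant fields are measurable, so that conversely every
measurable field is weakly Borel. The direct integral is therefore
$L^2(\mu;\HH_0)$.

\medskip\noindent
{\bf Borel representatives.}
A continuous surjection $f\colon Y\to Y'$ of compact metric spaces has a Borel
right inverse \cite{FM}. We recall the classical argument. Take a continuous map
$\kappa$ of the Cantor set $D\subset[0,1]$ onto $Y$, and let $b(y')$ be the least
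point of $(f\circ\kappa)^{-1}(y')$. The sets
$\{b\le r\}=f(\kappa(D\cap[0,r]))$ are compact, so $\kappa\circ b$ is a Borel
right inverse.

Applied to $G\to G_{AB}$ this gives a Borel choice of $y(\xi)$. Next take a Borel
right inverse of $(w,g)\mapsto(wgw^{-1},g)$, regarded as a map of $G\times G$
onto its image, and evaluate it at $(g_Ay(\xi)g_By(\xi)^{-1},g_{C(\xi)})$. If
$g_C$ and $y$ are Borel, this gives a Borel solution $w(\xi)$ of
Eq.(\ref{eq:yw}).

\medskip\noindent
{\bf Conditional measures} (see \cite[Ch.~V, section 8]{Par}).
Let $\lambda$ be a Borel map between compact metric spaces, $\mu$ a Borel
probability measure on its domain, and $\nu$ the image of $\mu$. There are
probability measures $p^C$, concentrated on $\lambda^{-1}(C)$ for $\nu$-almost
all $C$, such that for every Borel function $f\ge0$
\begin{equation}\label{eq:disint}
\int f\,d\mu=\int\Bigl(\int f\,dp^C\Bigr)\,d\nu(C).
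\end{equation}

\begin{thebibliography}{99}
\bibitem{BM} F.A. Bais and N.M. Muller, Topological field theory and the quantum
double of $SU(2)$, Nucl.\ Phys.\ B {\bf 530} (1998) 349--400; hep-th/9804130.
\bibitem{DPR} R. Dijkgraaf, V. Pasquier and P. Roche, Quasi Hopf algebras, group
cohomology and orbifold models, Nucl.\ Phys.\ B (Proc.\ Suppl.) {\bf 18B} (1990)
60--72.
\bibitem{Dix} J. Dixmier, {\it Von Neumann algebras}, North-Holland, 1981.
\bibitem{Drin} V.G. Drinfel'd, Quantum groups, in: {\it Proceedings of the
International Congress of Mathematicians (Berkeley, 1986)}, Amer.\ Math.\ Soc.,
1987, 798--820.
\bibitem{FM} H. Federer and A.P. Morse, Some properties of measurable functions,
Bull.\ Amer.\ Math.\ Soc.\ {\bf 49} (1943) 270--277.
\bibitem{Fol} G.B. Folland, {\it A course in abstract harmonic analysis}, CRC
Press, 1995.
\bibitem{Gle} A.M. Gleason, Spaces with a compact Lie group of transformations,
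Proc.\ Amer.\ Math.\ Soc.\ {\bf 1} (1950) 35--43.
\bibitem{God} R. Godement, Sur la th\'eorie des repr\'esentations unitaires,
Ann.\ of Math.\ {\bf 53} (1951) 68--124.
\bibitem{Goff} C. Goff, Fusion rules for abelian extensions of Hopf algebras,
Algebra Number Theory {\bf 6} (2012).
\bibitem{JT} Q. Jia and J. Tian, Hilbert space and defect Hilbert spaces
associated with categorical symmetries, arXiv:2605.28485.
\bibitem{KBM} T.H. Koornwinder, F.A. Bais and N.M. Muller, Tensor product
representations of the quantum double of a compact group, Commun.\ Math.\ Phys.\
{\bf 198} (1998) 157--186; q-alg/9712042.
\bibitem{KM} T.H. Koornwinder and N.M. Muller, The quantum double of a (locally)
compact group, J.\ Lie Theory {\bf 7} (1997); q-alg/9605044.
\bibitem{Li} W. Li, Fusion rings over Drinfeld doubles, arXiv:2306.05560.
\bibitem{Mac} G.W. Mackey, Induced representations of locally compact groups I,
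Ann.\ of Math.\ {\bf 55} (1952) 101--139.
\bibitem{Par} K.R. Parthasarathy, {\it Probability measures on metric spaces},
Academic Press, 1967.
\end{thebibliography}
\end{document}
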